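\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\qed}{\rule{3mm}{3mm}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Proof}{\noindent{\bf Proof.} }
\newcommand{\Remark}{\medskip\noindent{\bf Remark.} }

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Hexagonal circle patterns with the multi-ratio property:\\
A short proof for the isomonodromic solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bobenko, Hoffmann and Suris showed that certain isomonodromic solutions of an
integrable system on the triangular lattice are hexagonal circle patterns with
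multi-ratio $-1$. A short proof of this theorem is given. The compatibility of
the defining constraint, originally checked by computer algebra, and the
isomonodromy property are both read off from one matrix identity. Circularity
is obtained from the invariance of a linear system under complex conjugation.
\end{abstract}

\section{Introduction}

Circle packings became a tool of complex analysis after Thurston proposed, and
Rodin and Sullivan proved \cite{RS}, that they approximate conformal maps. For
patterns with regular combinatorics, such as those of Schramm \cite{S}, the
subject meets the theory of integrable systems. The standard example is the
discrete power function. It solves a lattice equation together with a
non-autonomous constraint, and it has been studied by means of Painlev\'e
equations and Riemann--Hilbert problems \cite{AB}, \cite{BI}.

Hexagonal patterns with multi-ratio $-1$ were introduced by Bobenko, Hoffmann
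and Suris \cite{BHS}, who described them by the so-called $fgh$--system. Their
paper culminates in the theorem that a two-parameter family of constrained
solutions consists of circle patterns (Theorem 20; we use the numbering of the
arXiv version). Their discrete $z^\alpha$ and $\log z$ are special and limiting
cases. The proof has two parts. The algebraic part shows that the constraint is
well defined, compatible with the system, and isomonodromic (Propositions 15,
16 and Theorems 17, 19). It takes a long appendix and a Mathematica
computation. The geometric part solves the constraint on two rays in closed
form, and then follows the angles of three families of isosceles triangles
through a double induction. We know of no other proof. The later papers
\cite{BH}, \cite{AB2} treat patterns with constant angles, which obey a
different equation.

The present paper replaces both parts. Every solution of the $fgh$--system
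carries a $3\times3$ matrix $C$ at each vertex, and an identity $C'M=MC$ holds
along the edges whether or not the constraint is imposed. Four entries of this
identity and a trace give all of the algebraic part. For the geometric part we
pass to variables $x,y$ in which the system reads
\[
1+xx'x''+yy'y''=0
\]
on every triangle. This equation is linear in the values at each vertex and is
preserved by $(x,y)\mapsto(\bar y,\bar x)$. Hence the relation $y=\bar x$
spreads from the boundary to the interior, and $|x|$ is the radius of the
required circle. Sect.~\ref{patterns} and \ref{system} contain the definitions
and the basic properties of the system. The two arguments occupy
Sect.~\ref{iso} and \ref{circles}. The Appendix, which the main theorem does
not need, treats Cauchy data at a general vertex. No result of \cite{BHS} is
assumed.

Several ingredients are borrowed. The Lax matrix, the matrices $C$ and $D$, the
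description of $C$ by null vectors, and the identity $C'M=MC$ all occur in
\cite{BHS}, where the identity is one step in verifying isomonodromy. What is
added here is a proof of it without calculation, and the observation that the
rest follows from it. Behind this lies the description of Schlesinger
transformations by eigenvectors of residues \cite{JM}, \cite{DST}. The
one-field forms of the system and of the constraint go back to Nijhoff's work
on the lattice Schwarzian Boussinesq equation \cite{N}; see also \cite{KS}. Up
to a relabelling that depends on the vertex, $x$ and $y$ are the fields of the
lattice modified Boussinesq system \cite{NPCQ}, and our substitution is the one
used by Xenitidis and Nijhoff \cite{XN2}. The terms of the constraint appear as
master symmetries in \cite{XN1}, \cite{XN2}. We have not found the reduction
$y=\bar x$, or its use for circle patterns, in the literature.

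\section{Hexagonal circle patterns}\label{patterns}

Put $\omega=e^{2\pi i/3}$. The vertices of the regular triangular lattice are
the points $\zz=k+\ell\omega+m\omega^2$ with integer $k,\ell,m$. Triples that
differ by $(n,n,n)$ name the same vertex. The edges $(\zz,\zz+\omega^j)$,
$j=0,1,2$, are called {\it positive}, and each elementary triangle is bounded
by a cycle of three positive edges. The {\it class} of $\zz$ is $k+\ell+m$
modulo $3$. It increases by one along a positive edge. The six neighbors of a
vertex form an {\it elementary hexagon}. We mostly work in the sector
\[
S=\{k+\ell\omega:\ k,\ell\ge0\}.
\]

\begin{definition}\label{def}
A complex function $u$ on the vertices has $MR=-1$ if its values
$u_1,\dots,u_6$, taken in order around any elementary hexagon, satisfy
\[
\frac{(u_1-u_2)(u_3-u_4)(u_5-u_6)}{(u_2-u_3)(u_4-u_5)(u_6-u_1)}=-1.
\]
It is a hexagonal circle pattern with centers of class $n$ if, for every vertex
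$\zz$ of class $n$, it maps the neighbors of $\zz$ to a circle with center
$u(\zz)$.
\end{definition}

As in the explicit statement of \cite[Theorem 20]{BHS}, nothing is required of
the order of the points on a circle. The remark at the end of
Sect.~\ref{circles} explains why.

\section{The $fgh$--system on the triangular lattice}\label{system}

\subsection{Equations}

Let $u,v$ be complex functions on the vertices, with nonzero increments $f,g$
along the positive edges. They solve the {\it $fgh$--system} if
\begin{equation}\label{fgh}
(g_1:g_2:g_3)=(f_3:f_1:f_2)
\end{equation}
for the consecutive positive edges $\ee_1,\ee_2,\ee_3$ of every elementary
triangle. Both triples have sum zero, so (\ref{fgh}) is equivalent to the single
equation $f_1g_1=f_3g_2$, that is, to
\begin{equation}\label{tri}
f_1g_1+f_1g_2+f_2g_2=0 .
\end{equation}
Set $h=1/(fg)$. If $g_i=sf_{i-1}$, then $h_i=f_{i+1}/(sf_1f_2f_3)$. Therefore
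$h$ is the increment of a third function $w$, and the system is invariant under
cyclic permutations of $(u,v,w)$.

\begin{lemma}\label{MR}
The functions $u,v,w$ have $MR=-1$.
\end{lemma}
\Proof Each of the six triangles at a vertex contains an incoming positive edge
$\ee$ and an outgoing one $\ee'$. The increment of $u$ on its third side is
$f(\ee)g(\ee)/g(\ee')$. Each of the two alternating triples of triangles
contains every edge at the vertex once, so the two products of these increments
agree. The sides of the hexagon alternate in orientation, which gives the sign
$(-1)^3$. The claim for $v,w$ follows by symmetry. \qed

\subsection{Lax representation}

Attach to each positive edge the matrix and vectors
\[
\cL(\mu)=\begin{pmatrix}1&f&0\\0&1&g\\ \mu h&0&1\end{pmatrix},\qquad
\xi=\begin{pmatrix}fg\\-g\\1\end{pmatrix},\qquad \eta=(1,\,-f,\,fg).
\]
The matrix $M=\cL(-1)$ has rank two. Its right and left kernels are spanned by
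$\xi$ and $\eta$. Equation (\ref{tri}) says that
\begin{equation}\label{orth}
\eta(\ee_1)\,\xi(\ee_2)=0 .
\end{equation}

\begin{lemma}\label{flat}
On every elementary triangle, $\cL_3\cL_2\cL_1=(1+\mu)I$. Consequently, the two
positive paths from $\zz$ to $\zz+1+\omega$ of length two give the same product
of matrices $\cL(\mu)$, for all $\mu$.
\end{lemma}
\Proof Write $\cL_i=I+N_i$. Since $N_1+N_2+N_3=0$, the product is
$I+(N_2N_1-N_3^2)+N_3N_2N_1$. The relations $f_2g_1=f_3g_3$, $f_3g_2h_1=1$ and
their cyclic images give $N_2N_1=N_3^2$ and $N_3N_2N_1=\mu I$. Both paths are
completed to triangles by the edge $(\zz+1+\omega,\zz)$. Its matrix can be
cancelled for $\mu\ne-1$, and the case $\mu=-1$ follows by continuity. \qed

\subsection{Cauchy problem}

Let two positive edges leaving $\zz$ carry the increments $(f_1,g_1)$ and
$(f_2,g_2)$. By (\ref{orth}), the equations on the rhombus they span are
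\begin{equation}\label{fourth}
g_i(f+f_i)=-fg,\qquad i=1,2,
\end{equation}
where $f,g$ belong to the diagonal entering $\zz$. If $g_1\ne g_2$, these linear
equations determine $f$ and $fg$, and hence $u,v$ at the fourth vertex. We call
this the {\it rhombus rule}. As long as no increment or denominator vanishes,
it extends data on the two boundary rays of a sector uniquely to a solution in
the sector. Note also from (\ref{fourth}) that, on any solution, $f_1=f_2$ holds
if and only if $g_1=g_2$.

\section{Isomonodromic solutions}\label{iso}

At a vertex $\zz$, let $f_j^+,g_j^+,\xi_j$ refer to the outgoing edge
$(\zz,\zz+\omega^j)$, and let $f_j^-,g_j^-,\eta_j$ refer to the incoming edge
$(\zz-\omega^j,\zz)$. Define
\[
\Delta_j=\eta_j\xi_j=f_j^+g_j^++f_j^-g_j^++f_j^-g_j^-,\qquad
P_j=\frac{\xi_j\eta_j}{\Delta_j},\qquad
C=(c_{pq})=kP_0+\ell P_1+mP_2 .
\]
With $(k_0,k_1,k_2)=(k,\ell,m)$, three entries of $C$ are
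\[
U:=-c_{12}=\sum_j k_j\frac{f_j^+g_j^+f_j^-}{\Delta_j},\qquad
V:=-c_{23}=\sum_j k_j\frac{g_j^+f_j^-g_j^-}{\Delta_j},\qquad
W:=c_{31}=\sum_j \frac{k_j}{\Delta_j}.
\]
The {\it constraint} of \cite{BHS}, with constants
$\alpha,\beta,\phi,\psi\in\C$, is
\begin{equation}\label{con}
U=\alpha u+\phi,\qquad V=\beta v+\psi .
\end{equation}
We write $\gamma=1-\alpha-\beta$.

Two settings are allowed. In the first, the solution is given on all six
triangles at each vertex considered, and all three $\Delta_j$ occur. In the
second, it is given on $S$ only. Then we take $m=0$ and omit terms of $C$ with
coefficient zero, so that only edges of $S$ are involved. A solution is
{\it regular} if the $\Delta_j$ that occur are nonzero and
\begin{equation}\label{reg}
u(\zz+1)\ne u(\zz+\omega),\qquad v(\zz+1)\ne v(\zz+\omega).
\end{equation}
Except at the apex of $S$, (\ref{reg}) follows from the condition on the
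$\Delta_j$. Indeed, its failure means $\xi_0=\xi_1$ by (\ref{fourth}), and then
whichever of $\Delta_0,\Delta_1$ occurs is zero by (\ref{orth}). All solutions
in this section are regular.

\begin{proposition}\label{sum}
If all three $P_j$ are defined, then $P_0+P_1+P_2=I$. Thus $C$ changes by $nI$
when $(n,n,n)$ is added to $(k,\ell,m)$, and $U,V,W$ depend on the vertex only.
\end{proposition}
\Proof For $i\ne j$, the incoming edge of direction $i$ and the outgoing edge of
direction $j$ are consecutive sides of a triangle, so $\eta_i\xi_j=0$. Hence
$P_i\xi_j=\delta_{ij}\xi_j$, and the $\xi_j$ form a basis. \qed\medskip

From now on we take $m=0$. A {\it coordinate edge} is a positive edge
$(\zz,\zz')$ of direction $1$ or $\omega$. A prime denotes the value at $\zz'$.

\begin{lemma}\label{key}
On every coordinate edge, $C'M=MC$.
\end{lemma}
\Proof By symmetry let $\zz'=\zz+1$. Then $MP_0=0$ and $P_0'M=0$, so it remains
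to show that $P_1'M=MP_1$ when $\ell\ne0$. Apply Lemma \ref{flat} at $\mu=-1$ to
the two rhombi spanned by $1$ and $\omega$ that contain the edge. The one based
at $\zz$ shows that $M\xi_1$ is annihilated by the matrix of
$(\zz',\zz'+\omega)$. The one based at $\zz-\omega$ shows that $\eta_1'M$
annihilates the matrix of $(\zz-\omega,\zz)$. So there are numbers $s,t$ with
\[
M\xi_1=s\,\xi_1',\qquad \eta_1'M=t\,\eta_1 .
\]
Computing $\eta_1'M\xi_1$ in two ways gives $s\Delta_1'=t\Delta_1$. Therefore
$P_1'M=t\,\xi_1'\eta_1/\Delta_1'=s\,\xi_1'\eta_1/\Delta_1=MP_1$. \qed\medskip

The entries $12$, $23$, $31$ and $13$ of this identity are
\begin{gather}
U'-U=(c_{11}'-c_{22})f,\qquad V'-V=(c_{22}'-c_{33})g,\qquad
W'-W=(c_{33}'-c_{11})h, \label{inc}\\
c_{13}'+gc_{12}'=c_{13}+fc_{23}. \label{13}
\end{gather}
The three brackets in (\ref{inc}) add up to ${\rm tr}\,C'-{\rm tr}\,C=1$. Hence,
if the constraint holds at $\zz$, then it holds at $\zz'$ if and only if
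\begin{equation}\label{diag}
(c_{11}',\,c_{22}',\,c_{33}')=(c_{22}+\alpha,\ c_{33}+\beta,\ c_{11}+\gamma).
\end{equation}
In particular, the constraint implies that $W-\gamma w$ is constant. This is the
third constraint of \cite[Proposition 16]{BHS}.

\begin{theorem}\label{compat}
For all $\alpha,\beta\in\C$, the constraint is compatible with the
$fgh$--system: if it holds at $\zz_0$, $\zz_1=\zz_0+1$ and
$\zz_2=\zz_0+\omega$, then it holds at $\zz_3=\zz_0+1+\omega$. So it holds in a
sector $\zz_0+S$ as soon as it holds on the two boundary rays.
\end{theorem}
\Proof By (\ref{diag}), the matrices $C(\zz_1)$ and $C(\zz_2)$ have the same
diagonal. So (\ref{inc}) gives
\[
U(\zz_3)-U(\zz_i)=\kappa\,\big(u(\zz_3)-u(\zz_i)\big),\qquad i=1,2,
\]
with the same $\kappa$ for both $i$. Subtracting, we get
$(\kappa-\alpha)(u(\zz_1)-u(\zz_2))=0$. Thus $\kappa=\alpha$ by (\ref{reg}), and
$U(\zz_3)=\alpha u(\zz_3)+\phi$. The same argument applies to $V$. \qed

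\begin{theorem}\label{mono}
A solution on $S$, or on the whole lattice, that satisfies the constraint is
isomonodromic. That is, there are invertible matrices $\Psi_{k,\ell,m}(\mu)$,
holomorphic on the universal cover of $\C\setminus\{0,-1\}$, such that raising
one index by one multiplies $\Psi$ on the left by the corresponding $\cL(\mu)$,
and
\[
\frac{d\Psi}{d\mu}=\cA\Psi,\qquad \cA=\frac{C}{1+\mu}+\frac{D}{\mu},\qquad
D=\begin{pmatrix}-\frac{2\alpha+\beta}{3}&U&-c_{13}\\
0&\frac{\alpha-\beta}{3}&V\\ 0&0&\frac{\alpha+2\beta}{3}\end{pmatrix}.
\]
Here $C_{k+n,\ell+n,n}=C_{k,\ell,0}+nI$.
\end{theorem}
\Proof On a coordinate edge consider $E=\cA'\cL-\cL\cA-d\cL/d\mu$. It is
rational in $\mu$, finite at infinity, and has at most simple poles at $-1$ and
$0$. The residue at $-1$ vanishes by Lemma \ref{key}. The residue
$D'\cL(0)-\cL(0)D$ at $0$ is strictly upper triangular, with entries
\[
U'-U-\alpha f,\qquad V'-V-\beta g,\qquad c_{13}+fc_{23}-c_{13}'-gc_{12}' .
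\]
These vanish by (\ref{con}) and (\ref{13}). Finally, let $Q$ be the matrix unit
in position $31$. The matrix $B=C+D$ is lower triangular, so by (\ref{diag})
\[
E(\infty)=h\,(B'Q-QB-Q)=h\,(c_{33}'-c_{11}+\alpha+\beta-1)\,Q=0 .
\]
Hence $E=0$, which means that $\cL$ takes solutions of the differential equation
at $\zz$ to solutions at $\zz'$. Choose a fundamental solution at the origin,
transport it along coordinate edges, and put
$\Psi_{k+n,\ell+n,n}=(1+\mu)^n\Psi_{k,\ell,0}$. By Lemma \ref{flat} the result is
independent of the path and has the required behavior in the index $m$. \qed

\Remark For $\phi=\psi=0$, equation (\ref{13}) says that $-c_{13}$ has the
increments $\beta vf-\alpha u'g$. It also vanishes at the origin. So $D$ is the
matrix of \cite[Theorem 19]{BHS}, with the potentials used there normalized to
vanish at the origin.

\section{Isomonodromic solutions and circle patterns}\label{circles}

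We now take $\phi=\psi=0$ and $u(0)=v(0)=0$. To treat the three fields together,
we write
\[
(u^{(1)},u^{(2)},u^{(3)})=(u,v,w),\qquad (f^{(1)},f^{(2)},f^{(3)})=(f,g,h),
\]
with upper indices taken modulo $3$.

\begin{theorem}\label{main}
Let $\alpha=\beta$ be real and let $0<\theta<\pi$. Let $u,v,w:S\to\C$ solve the
$fgh$--system and the constraint, with
\[
u(1)=v(1)=1,\qquad u(\omega)=v(\omega)=e^{i\theta}.
\]
Then each $u^{(n)}$ is a hexagonal circle pattern with centers of class $n$ and
with $MR=-1$. The pair $u,v$ is determined by $(\alpha,\theta)$, and it exists
for all $(\alpha,\theta)$ outside a set of measure zero.
\end{theorem}

Such a solution is regular, because the constraint is defined and
$e^{i\theta}\neq1$. The proof rests on two lemmas. The first describes the
constraint on a boundary ray of $S$, for arbitrary $\alpha,\beta$. Let
$f(k),g(k),h(k)$ be the increments from the $k$-th vertex of the ray to the
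next, and define $\nu(k)=(\nu_1,\nu_2,\nu_3)$ by
\begin{align*}
\nu(3j)&=(j,\ j,\ j),\\
\nu(3j+1)&=(j+\alpha,\ j+\beta,\ j+\gamma),\\
\nu(3j+2)&=(j+1-\gamma,\ j+1-\alpha,\ j+1-\beta).
\end{align*}

\begin{lemma}\label{ray}
The constraint holds on the ray if and only if, for all $k\ge1$, the entries of
$\nu(k)$ are nonzero and
\begin{equation}\label{ratios}
\frac{f(k)}{f(k-1)}=\frac{\nu_1}{\nu_2},\qquad
\frac{g(k)}{g(k-1)}=\frac{\nu_2}{\nu_3},\qquad
\frac{h(k)}{h(k-1)}=\frac{\nu_3}{\nu_1}.
\end{equation}
In particular, for real $\alpha=\beta$ all these ratios are real, and
$f^{(k)}(k)=f^{(k)}(k-1)$.
\end{lemma}

The second lemma introduces the new variables. It does not involve the
constraint.

\begin{lemma}\label{xy}
For every solution of the $fgh$--system on $S$ there are nowhere vanishing
functions $x,y$ with $x(0)=y(0)=1$ and the following properties. On each
positive edge $(\zz,\zz')$ with $\zz$ of class $n$,
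\begin{equation}\label{edge}
f^{(n)}=\frac{yy'}{x'},\qquad f^{(n+1)}=\frac{xx'}{y},\qquad
f^{(n+2)}=\frac{1}{xy'} .
\end{equation}
For consecutive positive edges $\ee_1=(\zz,\zz')$ and $\ee_2=(\zz',\zz'')$, the
products $X=xx'x''$ and $Y=yy'y''$ satisfy
\begin{equation}\label{XY}
X=\frac{f_2^{(n+2)}}{f_1^{(n+2)}},\qquad Y=\frac{f_1^{(n)}}{f_2^{(n)}},\qquad
\frac YX=\frac{f_2^{(n+1)}}{f_1^{(n+1)}} .
\end{equation}
If $\zz,\zz',\zz''$ form an elementary triangle, then $1+X+Y=0$.
\end{lemma}

\noindent{\bf Proof of Theorem \ref{main}.} We show that $y=\bar x$ on $S$. This
holds at the origin. By (\ref{edge}), $(x,y)$ equals $(1,1)$ at the vertex $1$
and $(e^{i\theta},e^{-i\theta})$ at the vertex $\omega$. For three consecutive
vertices of a boundary ray, (\ref{XY}) and Lemma \ref{ray} show that $X$ is real
and $Y=X$. Thus $yy'y''=\overline{xx'x''}$, and $y=\bar x$ on both rays by
induction.

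Now suppose that $y=\bar x$ at $\zz_0$, $\zz_1=\zz_0+1$ and
$\zz_2=\zz_0+\omega$. The values $(x_3,y_3)$ at $\zz_0+1+\omega$ solve the linear
system
\[
(x_0x_i)\,x_3+\overline{(x_0x_i)}\;y_3=-1,\qquad i=1,2 .
\]
If its rows were proportional, they would be equal, since the right-hand sides
are equal. Then (\ref{edge}) would give $u(\zz_1)=u(\zz_2)$, contrary to
(\ref{reg}). So the solution is unique. But $(\bar y_3,\bar x_3)$ is a solution
too, and hence $y_3=\bar x_3$. By induction, $y=\bar x$ on $S$.

Let $\zz$ be of class $n$. The first formula in (\ref{edge}) gives
$|f^{(n)}|=|x(\zz)|$ on the positive edges leaving $\zz$. The second gives the
same on those entering $\zz$. So $u^{(n)}$ maps all neighbors of $\zz$ to the
circle of radius $|x(\zz)|$ about $u^{(n)}(\zz)$. The multi-ratio property is
Lemma \ref{MR}.

Lemma \ref{ray} and the rhombus rule determine $u,v$. Conversely, by Theorem
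\ref{compat} they produce a solution of the constraint whenever none of
countably many increments and denominators vanishes. These are rational
functions of $\alpha$ and $e^{i\theta}$. For $\alpha=1/3$ and $\theta=2\pi/3$ the
construction gives the regular solution $u=v=\zz$. So none of these functions
is identically zero, and their zeros form a set of measure zero. \qed\medskip

It remains to prove the two lemmas.\medskip

\noindent{\bf Proof of Lemma \ref{ray}.} At the origin $C=0$ and the constraint
holds. The sequence $\nu(k)$ is the solution of (\ref{diag}) starting from zero.
So the constraint holds on the ray if and only if $C$ has diagonal $\nu(k)$ at
the $k$-th vertex, for every $k$. At that vertex $C$ is $kP_0$ or $kP_1$, and
its diagonal is
\[
\frac{k}{\Delta}\,\big(f(k)g(k),\ f(k-1)g(k),\ f(k-1)g(k-1)\big),
\]
where $\Delta$ is the sum of the three products. Since
$\nu_1+\nu_2+\nu_3=k\ne0$, the condition is that these products be proportional
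to $\nu(k)$. This is (\ref{ratios}). For $k=3j,\,3j+1,\,3j+2$, the ratio
$f^{(k)}(k)/f^{(k)}(k-1)$ is respectively $1$, $(j+\alpha)/(j+\beta)$,
$(j+1-\alpha)/(j+1-\beta)$. \qed\medskip

\noindent{\bf Proof of Lemma \ref{xy}.} The last two equations in (\ref{edge})
define a bijection $(x,y)\mapsto(x',y')$ of $(\C\setminus\{0\})^2$, and they
imply the first because $fgh=1$. For values transported in this way along two
consecutive edges, (\ref{edge}) gives
\[
f_2^{(n+1)}=\frac{y'y''}{x''},\qquad f_2^{(n+2)}=\frac{x'x''}{y'},\qquad
f_2^{(n)}=\frac1{x'y''},
\]
and (\ref{XY}) follows by division.

Transport $(x,y)$ once around a triangle $\ee_1,\ee_2,\ee_3$, with result
$(x''',y''')$. By (\ref{fgh}), the ratio $f_{i+1}^{(j)}/f_i^{(j)}$ is unchanged
when $i$ and $j$ are both raised by one. Hence (\ref{XY}) gives
$x'x''x'''=xx'x''$ and $y'y''y'''=yy'y''$, so that $(x''',y''')=(x,y)$. Since the
sector is simply connected, transport from the origin defines $x,y$ on $S$. On a
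triangle we also have $X=f_3^{(n)}/f_2^{(n)}$ and $Y=f_1^{(n)}/f_2^{(n)}$. So
$1+X+Y=0$, because the three increments of $u^{(n)}$ sum to zero. \qed

\Remark The reality of $\alpha$, tacit in \cite{BHS}, is necessary, and the
cyclic order of the points on the circles cannot be added to the conclusion. By
Lemma \ref{ray} and the rhombus rule, the values of $1/v$ around the vertex
$1+\omega$ are $\infty$ and $1+s(e^{-i\theta}-1)$ with
$s=0,\ \alpha,\ \frac12,\ 1-\alpha,\ 1$. They are concyclic only for real
$\alpha$, and in cyclic order only for $0<\alpha<\frac12$. Some parameters must
also be excluded from the existence statement: for $\alpha=\frac12$, Lemma
\ref{ray} shows that there is no solution.

\section{Conclusions}

Compatibility, the third constraint, isomonodromy and the solution on the
boundary rays all follow from the identity $C'M=MC$. The three circle patterns
of Theorem \ref{main} are then described by one complex function $x$, which
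satisfies ${\rm Re}\,(xx'x'')=-\frac12$ on every triangle and whose modulus
gives the radii of all three. The conjecture of \cite{BHS} that the patterns
with $0<\alpha<\frac12$ and $\theta=2\pi\alpha$ are embedded is not addressed
here.

\appendix
\section{Appendix: Cauchy data at a general vertex}

The proof of \cite[Theorem 17]{BHS} also constructs constrained solutions from
the values of $u,v$ at $\zz_0$, $\zz_0+1$, $\zz_0+\omega$, by a direct
computation. The matrix $C$ reduces this step to linear algebra.

\begin{proposition}\label{cauchy}
Let the coordinate $k_j$ of $\zz$ differ from the other two. Let $u,v$ be given
at $\zz$ and at $\zz+\omega^i$ for both $i\ne j$. These data have at most one
regular extension to the six triangles at $\zz$ that satisfies the constraint at
$\zz$. It is given by rational formulas, and it exists whenever they yield
finite nonzero increments.
\end{proposition}
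\Proof Take $j=2$. The vectors $\xi_0,\xi_1$ are given, and the rhombus rule
determines $\eta_2$, whose entries are nonzero. The matrices with
$C\xi_0=k\xi_0$ and $C\xi_1=\ell\xi_1$ form a family $C^\circ+\zeta\eta_2$ with a
column $\zeta\in\C^3$. The values of $c_{12}$ and $c_{23}$ prescribed by
(\ref{con}), and the trace $k+\ell+m$, determine $\zeta_1,\zeta_2,\zeta_3$ in
turn. The resulting matrix has the simple eigenvalue $m$. Its eigenvector,
normalized to the form $(fg,-g,1)^{\rm T}$, must be $\xi_2$, and the rhombus rule
gives the remaining edges. Conversely, with this choice the $\xi_i$ are
independent, so all $\Delta_i$ are nonzero. The matrix just constructed equals
$kP_0+\ell P_1+mP_2$, since the two agree on the $\xi_i$. So the constraint
holds. \qed\medskip

The six triangles at $\zz$ contain two of the three positive edges leaving
$\zz+1$, and likewise for $\zz+\omega$. Hence Proposition \ref{cauchy} can be
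applied repeatedly along both boundary rays of $\zz_0+S$, as long as no
degeneracy occurs. The rhombus rule fills in the interior, and the constraint
holds there by Theorem \ref{compat}. The condition on $k_j$ is needed: for a
double eigenvalue, $\xi_j$ can be moved in its eigenspace without changing $C$.

\end{document}
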